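\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\tW}{\widetilde W}
\newcommand{\bW}{\overline W}

\title{Linear-time sampling for the Potts model on expanders\\ down to the tree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polymer methods sample from the $q$-color ferromagnetic Potts model on $\alpha$-expanders of maximum degree $\Delta$ in time $O(n\log n)$, provided that the inverse temperature $\beta$ is at least of order $\log(q\Delta)/\alpha$. We remove the degree bound and find the best range of this form. There is an explicit constant $a_q=\log q+\log\log q+1+o(1)$ such that, for $\beta>a_q/\alpha$, one can sample in expected time $O(n)$ on every $\alpha$-expander. For $q\ge3$, replacing $a_q$ by any smaller constant gives a \#BIS-hard problem. For every $q\geq 3$ and every sufficiently large integer $\alpha$ we locate the computational threshold exactly: it is the uniqueness threshold of the $(\alpha+2)$-regular tree, and the easy side is non-uniqueness. The proof combines a Lee--Yang theorem for expanders with a constant-time estimator for marginals.
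\end{abstract}

\section{Introduction}

The ferromagnetic Potts model on a graph $G=(V,E)$ is a distribution on colorings $\sigma:V\to[q]=\{0,\dots,q-1\}$. At inverse temperature $\beta>0$ it is given by
\[
\mu_{G,\beta}(\sigma)=\frac{e^{-\beta\,\bi(G,\sigma)}}{Z_{G,\beta}},
\]
where $\bi(G,\sigma)$ counts bichromatic edges and $Z_{G,\beta}$ is the partition function. We study two tasks: producing a sample within total variation distance $\eps$ of $\mu_{G,\beta}$, and estimating $Z_{G,\beta}$ within a factor $e^{\pm\eps}$. For $q=2$ there is an FPRAS on all graphs~\cite{JS}. For $q\ge3$ approximate counting is \#BIS-hard~\cite{GJ,GSVY}.

Expansion makes low temperatures tractable. A simple graph on $n$ vertices is an \emph{$\alpha$-expander} if every set $S$ of at most $n/2$ vertices has an edge boundary $\partial S$ of size at least $\alpha|S|$. On $\alpha$-expanders of maximum degree $\Delta$, Jenssen, Keevash and Perkins~\cite{JKP} gave an FPTAS for $\beta\alpha\ge4+2\log(q\Delta)$. Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda~\cite[Theorem 9]{CGGPSV} used a Markov chain on polymers to sample in near-linear time for $\beta\alpha\ge5+3\log((q-1)\Delta)$. Blanca, Cannon and Perkins~\cite{BCP} obtained expected time $O(n\log n)$ for
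\begin{equation}\label{eq:BCP}
\beta\alpha\ge\log\big((q-1)((e+1)\Delta+1)\big).
\end{equation}
All three results pay for the number of connected sets of a given size, which is the source of the term $\log\Delta$. In this paper we show that the degree is irrelevant, and we identify what replaces it.

\subsection{Main results}

For $y\in[0,1]$ let
\[
f_\beta(y)=\frac{1+(e^\beta+q-2)y}{e^\beta+(q-1)y},\qquad m_0(y)=\frac{1-y}{1+(q-1)y},
\]
and define
\[
\beta_u(q,d)=\inf\{\beta: f_\beta(y)^{d-1}<y\text{ for some }y\in(0,1)\},\qquad a_q=\inf_{0<y<1}\frac{\log(1/y)}{m_0(y)}.
\]
The first quantity is the uniqueness threshold of the $d$-regular tree~\cite{Hag}. For the second, $a_2=2$, $a_3\approx2.75$, $a_4\approx3.22$ and $a_q=\log q+\log\log q+1+o(1)$.

Our algorithms have random access to degrees and adjacency lists, and use unit-cost real arithmetic and uniform random reals. All constants, including those written $c$ and $C$, depend only on $q,\alpha,\beta$.

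\begin{definition}
The triple $(q,\alpha,\beta)$ \emph{admits fast algorithms} if there is $c>0$ such that, for all $n$-vertex $\alpha$-expanders of arbitrary degree and all $e^{-cn}\le\eps<1$, there are
\begin{itemize}
\item an $\eps$-approximate sampling algorithm with expected running time $O(n)$, and
\item an $\eps$-approximate counting algorithm with running time $O(n^2/\eps^2)$ and success probability at least $3/4$.
\end{itemize}
\end{definition}

For smaller $\eps$, brute force takes time polynomial in $1/\eps$.

\begin{theorem}\label{thm:alg}
Let $q\ge2$ and $\alpha>0$. Then $(q,\alpha,\beta)$ admits fast algorithms whenever
\[
\beta\alpha>\min\big\{a_q,\ \log\big(e(q-1)(\alpha+3)\big)\big\}.
\]
\end{theorem}

An infinite family of $\alpha$-expanders of maximum degree $\Delta$ has $\alpha\le\Delta-2$, as one sees from large connected sets. So the range of Theorem~\ref{thm:alg} strictly contains~\eqref{eq:BCP} for every $\Delta$.

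\begin{theorem}\label{thm:hard}
Let $q\ge3$, $\alpha>0$ and $0<\beta<\beta_u(q,\lceil\alpha\rceil+2)$. Then approximating $Z_{G,\beta}$ on $\alpha$-expanders is \#BIS-hard, even with a bound on the degree that depends only on $q,\alpha,\beta$.
\end{theorem}

From the formula for $f_\beta$ we have
\begin{equation}\label{eq:flin}
-\log f_\beta(y)\le(e^\beta-1)m_0(y),
\end{equation}
and hence $\beta_u(q,d+1)\ge\log(1+a_q/d)$. Thus for each $a<a_q$ the problem at $\beta=a/\alpha$ is hard once $\alpha$ is large, and the constant $a_q$ is optimal. For large integers $\alpha$ we close the remaining gap.

\begin{theorem}\label{thm:sharp}
For each $q\ge3$ there is $\alpha_0$ such that the following holds for all integers $\alpha\ge\alpha_0$. If $\beta>\beta_u(q,\alpha+2)$, then $(q,\alpha,\beta)$ admits fast algorithms. If $0<\beta<\beta_u(q,\alpha+2)$, then approximating $Z_{G,\beta}$ on $\alpha$-expanders is \#BIS-hard.
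\end{theorem}

We do not determine the exact threshold for small or non-integer $\alpha$. The constants in our running times are very large, and we make no claim about general polymer models.

\subsection{Comparison to other algorithms}

Several results use different hypotheses on the graph and are incomparable with ours. Galanis, Goldberg and Stewart~\cite{GGS} allow unbounded degrees when $|\partial S|$ is proportional to the total degree of $S$. Carlson et al.~\cite{CDFKPY} treat $d$-regular graphs with weak expansion when $d$ is large and $q$ is at least a power of $d$. Narang~\cite{Nar} treats graphs of low threshold rank for sufficiently large $\beta$. Galanis and \v{S}tefankovi\v{c}~\cite{GS} cover all temperatures on random regular graphs.

Our algorithm colors the graph one cluster at a time. Clusters are grown as in Wolff's algorithm~\cite{Wolff}, and are filtered by rejection as in~\cite{BCP}. The comparison of an expander with a tree goes back to the percolation bound of Benjamini and Schramm~\cite{BS}.

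Growing a cluster requires marginal probabilities. We control them by a Lee--Yang theorem~\cite{LY}, in which a flow converts expansion into an external field. Its proof goes edge by edge, in the spirit of~\cite{Ruelle}, and uses the maximum-modulus idea of Jack's lemma~\cite{Jack}. Deducing decay of influence from the absence of zeros is by now standard~\cite{CLV,Regts}.

Finally, we estimate marginals by a subcritical recursion, as in~\cite{AJ}; see~\cite{CCLZ} for the link between such recursions and unbiased estimators. Our recursion estimates only the error of a local approximation, by sampling a term of a power series as in a Bernoulli factory~\cite{KO}. This keeps it subcritical up to the threshold.

\section{The ordered phase and its clusters}

Here we isolate the condition on the parameters that the proofs use, reduce to colorings in which $0$ is the majority color, and describe the growth of clusters.

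\subsection{A comparison of the conditions on the parameters}

Write $b=e^{-\beta}$. Given $r,m\in(0,1)$, put
\[
s=b^m,\qquad R=(q-1)r,\qquad p=1-\frac bs,\qquad \kappa=\frac{1-b+(q-1)b(1-s)}{p}.
\]
Note that $\kappa$ increases with $m$. Also $r\kappa\le1$ is equivalent to $f_\beta(rs)\le s$, with equality in one exactly when there is equality in the other.

\begin{definition}
The triple $(q,\alpha,\beta)$ is \emph{admissible} if there are $r,m\in(0,1)$ with
\begin{enumerate}
\item[(A1)] $s^\alpha<r$ and $r\kappa\le1$;
\item[(A2)] $r<2/(3q-4)$ and $m(3R-1)\le1-r$;
\item[(A3)] $\beta\alpha>\log(64(q-1)/9)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:adm}
Every admissible triple admits fast algorithms.
\end{theorem}

Theorems~\ref{thm:alg} and~\ref{thm:sharp} follow from Theorems~\ref{thm:hard} and~\ref{thm:adm} and the next lemma.

\begin{lemma}
The triple $(q,\alpha,\beta)$ is admissible in each of the following cases: {\rm(i)} $\beta\alpha>a_q$; {\rm(ii)} $\beta\alpha\ge\log(e(q-1)(\alpha+3))$; {\rm(iii)} $q\ge3$, $\alpha$ is large enough in terms of $q$, and $\beta>\beta_u(q,\alpha+2)$.
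\end{lemma}

\begin{proof}
(i) Let $g(y)=\log(1/y)/m_0(y)$. If $q=2$, choose $r$ so close to $1$ that $g(r)<\beta\alpha$. If $q\ge3$, then $g(0+)=\infty$ and $g(1-u)=q-(q/2-1)u+O(u^2)$, so $g$ has an interior minimizer $r$. With $h=\log(1/r)$, the equation $g'(r)=0$ reads $qrh=(1-r)(1+R)$. Setting $u=1-r$ and $S=\sum_{k\ge0}u^k/(k+2)$, this becomes
\[
\frac1q=rS=\frac12-u\sum_{k\ge0}\frac{u^k}{(k+2)(k+3)}.
\]
The right side is monotone in $u$, so the minimizer is unique. The last sum is less than $S/3$. Multiplying by $2qr=2/S$ gives $(q-2)r<\frac23(1-r)$, that is, $r<2/(3q-4)$. Moreover $a_q=h+1+R\ge\log(q-1)+2$. As $a_2=2$ and $e^2>64/9$, (A3) holds for all $q$.

Take $m=m_0(r)$. Then $s^\alpha<r$, and $m(3R-1)<m(1+R)=1-r$ since $R<1$. By concavity, $1-b\le p/(1-m)$. Also $b(1-s)\le bm\beta$ and $p\ge b(1-m)\beta$. Hence $\kappa\le(1+(q-1)m)/(1-m)=1/r$.

(ii) Take $R=1/(\alpha+2)$ and $s=b/(1-R)$, so that $p=R$. Then $s^\alpha<eb^\alpha<r$, so $b<s<1$. Also $r\kappa p\le R(1-b)+Rb=p$. Condition (A2) follows from $R<1/2$, and (A3) from $3e>64/9$.

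(iii) By (i) we may assume $\beta\alpha\le a_q$. Choose $y$ with $f_\beta(y)^{\alpha+1}<y$, and set $s=f_\beta(y)$ and $r=y/s$. Then (A1) holds. By~\eqref{eq:flin}, $a_q\le g(y)<(\alpha+1)(e^\beta-1)\le a_q+o(1)$ as $\alpha\to\infty$. So $\beta\alpha\to a_q$ and $y$ tends to the minimizer of $g$. Consequently $(r,m)$ tends to the pair chosen in (i), for which (A2) and (A3) are strict.
\end{proof}

Until the end of Section~\ref{sec:alg} we fix an admissible triple and an $\alpha$-expander $G$, with $n$ larger than a suitable constant. We have $R<1$ and $\theta:=s^\alpha/r<1$.

\subsection{Colorings without a majority}

\begin{lemma}\label{lem:major}
The colorings in which no color is used more than $n/2$ times have total weight at most $e^{-cn}$.
\end{lemma}

\begin{proof}
Let the color classes have sizes $x_in$ with all $x_i\le1/2$, and let $t=\|x\|_2$ and $t'=\min\{t,1/2\}$. Summing the boundaries of the classes gives $\bi(G,\sigma)\ge\alpha n/2$. Next let $S$ be a uniformly random union of classes. Then $\E|\partial S|=\bi(G,\sigma)/2$, and $\E\min\{|S|,n-|S|\}\ge(1-t)n/2$ by Cauchy--Schwarz. Together these give $\bi(G,\sigma)\ge(1-t')\alpha n$.

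Put $h=\log(q-1)\le\frac23(\sqrt q+1)$. Since $e^{hz}\le1+hz+(e^h-1-h)z^2$ on $[0,1]$,
\[
\sum_ie^{hx_i/t}\le(q-1)\Big(2+\frac h{\sqrt q+1}\Big)\le\tfrac83e^h.
\]
By Gibbs' inequality, the entropy of $x$ is at most $\log\sum_ie^{hx_i/t}-ht\le(1-t')(h+2\log\frac83)$. The lemma follows from (A3), as there are at most $(n+1)^q$ vectors $x$.
\end{proof}

\subsection{The growth process}

A \emph{system} $\Lambda$ consists of a set $U\subseteq V$ of \emph{free} vertices and a labeling of each edge of $\partial U$ as \emph{strong} or \emph{weak}. It is \emph{small} if $|U|\le n/2$. For $u\in U$, let $\lambda_u$ be the product of $b$ over the strong edges at $u$ and $s$ over the weak edges at $u$. For $\sigma\in[q]^U$ let $A(\sigma)=\{u:\sigma_u\ne0\}$, and define
\[
w_\Lambda(\sigma)=b^{\bi(G[U],\sigma)}\prod_{u\in A(\sigma)}\lambda_u,\qquad Z_\Lambda=\sum_{\sigma:\,|A(\sigma)|\le n/2}w_\Lambda(\sigma).
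\]
Let $\mu_\Lambda$ be the associated distribution. Pinning $K\subseteq U$ to $0$ gives a system $\Lambda-K$, whose new boundary edges are strong. For $v\in U$ and $\tau\in[q]^K$ write
\[
W(\Lambda,v)=\mu_\Lambda(\sigma_v=0),\qquad \xi(K,\tau)=\frac{\mu_\Lambda(\sigma_K=\tau)}{\mu_\Lambda(\sigma_K=0)}.
\]
For non-zero colors $i,j$ let $\eta_i(j)=b^{\1[i\ne j]}-bs$, and let $\eta_i(0)=0$. Then $\sum_j\eta_i(j)=p\kappa$, and for all $j\in[q]$,
\begin{equation}\label{eq:split}
b^{\1[j\ne i]}=b\,s^{\1[j\ne0]}+\eta_i(j),\qquad b^{\1[j\ne0]}=(b/s)\,s^{\1[j\ne0]}+p\,\1[j=0].
\end{equation}

\medskip
\textbf{Growth process from $(K,\tau)$}
\begin{enumerate}
\item Let $T=T_0=A(\tau)$, colored by $\tau$, and let $\Lambda'=\Lambda-K$.
\item While some strong edge joins $T$ to a free vertex of $\Lambda'$, examine the first such edge $tu$ in breadth-first order. Let $i$ be the color of $t\in T$.
\begin{itemize}
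\item With probability $pW(\Lambda',u)$ the edge is \emph{open}. Add $u$ to $T$, with color $j$ chosen with probability $\eta_i(j)/(p\kappa)$, and replace $\Lambda'$ by $\Lambda'-u$.
\item Otherwise the edge is \emph{closed}. Make it weak in $\Lambda'$.
\end{itemize}
\end{enumerate}

A \emph{history} $H$ records all outcomes. Let $P(H)$ be its probability, $T$ its final set and $\Lambda_H$ its final system. Its \emph{length} is $\ell=|T|+|\partial T|+N$, where $N$ counts closed edges inside $T$. At most $\ell$ edges are examined, and every vertex of $T$ has degree less than $\ell$. So for any $k$ we can follow the process until it ends or is known to have $\ell>k$, using time polynomial in $k$ and at most $k+1$ coins.

The weight $w(H)$ is the product of the following factors:
\begin{itemize}
\item $\eta_i(j)$ for each open edge;
\item $b$ for each closed edge, and a further $s$ if it lies inside $T$;
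\item $b$ for each unexamined bichromatic edge inside $T$, and for each edge from $T$ to $K\setminus T$;
\item $\lambda_t$ for each $t\in T$.
\end{itemize}
The \emph{score} $\Omega(H)$ is the same product with $\kappa$ in place of $\eta_i(j)$ for open edges and $s$ in place of $b$ for closed edges, except that $\Omega(H)=0$ if $|T|>n/2$.

\begin{lemma}\label{lem:growth}
There are constants $c_0,\gamma>0$ such that the following hold for every system.
\begin{enumerate}
\item[(a)] If $\sigma_K=\tau$, then $w_\Lambda(\sigma)=\sum_Hw(H)w_{\Lambda_H}(\sigma)$, summed over histories whose colors agree with $\sigma$. If $|T|\le n/2$, then $P(H)\Omega(H)=w(H)Z_{\Lambda_H}/Z_{\Lambda-K}$.
\item[(b)] $\Omega(H)\le r^{|T_0|}\min\{\theta^{|T|},e^{-c_0\ell}\}$.
\item[(c)] $W(\Lambda,v)\ge1/2$, $1-W(\Lambda,v)\le e^{-c_0\deg v}$, and $\mu_\Lambda(|A|>(\frac12-\gamma)n)\le e^{-cn}$.
\item[(d)] $\xi(K,\tau)=\E\,\Omega(H)+O(e^{-cn})$, with no error term if $\Lambda$ is small.
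\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand each examined edge by the first identity in~\eqref{eq:split}. By the second identity, an edge is closed with probability $(b/s)Z_{\Lambda''}/Z_{\Lambda'}$, where $\Lambda''$ is the next system. It is open with color $j$ with probability $(\eta_i(j)/\kappa)Z_{\Lambda''}/Z_{\Lambda'}$. These ratios telescope.

For (b), each edge of $\partial T$ and each closed edge inside $T$ contributes at most $s$. Hence $\Omega\le r^{|T_0|-|T|}s^{|\partial T|+N}$. Now use $|\partial T|\ge\alpha|T|$. For the second bound, apply this inequality to only a $(1-\eps')$ fraction of the exponent, where $s^{(1-\eps')\alpha}=r\sqrt\theta$.

By (a),
\begin{equation}\label{eq:xi}
\xi(K,\tau)=\E\Big[\Omega(H)\,\mu_{\Lambda_H}\big(|A|\le n/2-|T|\big)\Big].
\end{equation}
With $K=\{v\}$ this gives the first two parts of (c). The derivation also applies when weights are multiplied by $z^{|A|}$ for $1\le z\le1/\theta$. Scores are then multiplied by $z^{|T|}$, so each vertex is still non-zero with probability at most $x=R/(1+R)<1/2$. Integrating in $\log z$ gives $\E_{\mu_\Lambda}\theta^{-|A|}\le\theta^{-xn}$. Markov's inequality finishes (c), with $\gamma=(\frac12-x)/2$.

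For (d), the last factor in~\eqref{eq:xi} is $1-O(e^{-cn})$ if $|T|\le\gamma n$, and otherwise $\Omega\le\theta^{\gamma n}$. In a small system that factor is $1$.
\end{proof}

\section{A Lee--Yang theorem for expanders}

In this section we prove that small systems have no zeros in a polydisc of radius larger than $1$, and deduce that their marginals are local. Sums over $j$ run over the non-zero colors.

\subsection{Adding one edge}

\begin{lemma}\label{lem:trig}
Let $0<r_1,r_2\le r$ and $m'=(1-r_1)/(1+(q-1)r_2)$. If $\zeta_j\in[-r_2,r_2]$ for all $j$ and $|\zeta_1|\le r_1$, then
\[
\sqrt{r_1^2-\zeta_1^2}+m'\sum_j\sqrt{r_2^2-\zeta_j^2}\le(1-m')\Big(1-\big(\textstyle\sum_j\zeta_j\big)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $R_2=(q-1)r_2$ and $k_j=(m'/r_2+\1[j=1]/r_1)/(1-m')$. Since $r_1+m'R_2=1-m'$, Jensen's inequality bounds the left side by $(1-m')(1-\sum_jk_j\zeta_j^2)^{1/2}$. By Cauchy--Schwarz it suffices to show $\sum_j1/k_j\le1$. Now
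\[
\sum_j\frac1{k_j}=\frac{(q-2)r_2(R_2+r_1)}{1-r_1}+\left(\frac{1-r_1}{r_2(R_2+r_1)}+\frac{1+R_2}{r_1(R_2+r_1)}\right)^{-1}.
\]
This increases in $r_1$ and $r_2$, so it is at most $qr\big[\frac{(q-2)r}{1-r}+\frac r{2+(q-2)r}\big]$. For $q=2$ this is $r^2$. For $q=3$ it increases in $r$ and equals $1$ at $r=2/5$. For $q\ge4$, (A2) gives $qr\le1$ and bounds the bracket by $\frac23+\frac18$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $B,C_j,D_j$ be complex numbers with $|C_j|,|D_j|\le1$. Suppose that $|B+\sum_jD_jy_j|\le|1+\sum_jC_jy_j|$ whenever all $|y_j|\le r$. Then, on the same polydisc and for all $\varphi\in[-m,m]$,
\[
\Big|b^{1-\varphi}B+\sum_jb^{\1[j\ne1]}D_jy_j\Big|\le\Big|1+b^{1+\varphi}\sum_jC_jy_j\Big|.
\]
\end{lemma}

\begin{proof}
For $t\in[0,\beta]$ and $|\phi|\le m$ define
\[
N_t=e^{-t(1-\phi)}B+\sum_je^{-t\1[j\ne1]}D_jy_j,\qquad Q_t=1+e^{-t(1+\phi)}\sum_jC_jy_j.
\]
Note that $\operatorname{Re}Q_t\ge1-R>0$. Let $\Theta(t)$ be the maximum of $|N_t/Q_t|$ over a polydisc of radius at most $r$, so $\Theta(0)\le1$. By Danskin's theorem~\cite{Dan}, the right derivative of $\Theta$ is the largest value of $\partial_t|N_t/Q_t|$ at a maximizer. Let $F$ be positive and piecewise smooth, with $F(0)=1$. To prove $\Theta\le F$, it is enough to check that, whenever $\Theta(t)\ge F(t)$, every maximizer has $\operatorname{Re}\partial_t\log(N_t/Q_t)$ at most the right derivative of $\log F$.

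At a maximizer put $J=1/Q_t=|J|e^{i\psi}$, $p_j=y_j\partial_{y_j}\log N_t$ and $p_j'=y_j\partial_{y_j}\log Q_t$. Then $J+\sum_jp'_j=1$, and differentiating gives
\begin{equation}\label{eq:der}
\partial_t\log(N_t/Q_t)=-(1-\phi)J+p_1+\phi\sum_j(2p_j'-p_j).
\end{equation}
Rotating $y_j$ cannot increase $|N_t/Q_t|$, so $p_j-p_j'$ is real. We may therefore write $p_j=|J|(x_j+i\zeta_j)$ and $p_j'=|J|(x_j'+i\zeta_j)$. It follows that
\[
\cos\psi>0,\qquad\sin\psi=-\sum_j\zeta_j,\qquad 1/|J|=\cos\psi+\sum_jx_j'.
\]

\emph{Case $\varphi=-\nu\le0$.} Take $\phi=\varphi$, radius $r$ and $F=1$. If $\Theta(t)\ge1$, then $|p_j|,|p_j'|\le r|J|$. So $|x_j|,|x_j'|\le\omega_j:=(r^2-\zeta_j^2)^{1/2}$. Write $m_0=m_0(r)$. By Lemma~\ref{lem:trig} with $r_1=r_2=r$, the real part of~\eqref{eq:der}, divided by $|J|$, is at most
\[
-(1+\nu)\cos\psi+\omega_1+3\nu\sum_j\omega_j\le-(\nu+m_0)\cos\psi+(3\nu-m_0)\sum_j\omega_j.
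\]
This is negative if $3\nu\le m_0$. Otherwise, $|\sum_j(\omega_j+i\zeta_j)|\le R$ gives $\sum_j\omega_j\le R\cos\psi$. The expression is then at most $(\nu(3R-1)-(1-r))\cos\psi$, which is at most $0$ by (A2).

\emph{Case $\varphi>0$.} Put $s'=b^\varphi$ and $y_0=rs'$. After replacing $y$ by $y/s'$, the claim is that $\Theta(\beta)\le s'$ for $\phi=0$ and radius $y_0$. Take $F(t)=\max\{f_t(y_0),s'\}$. Since $\kappa$ increases with $m$, (A1) gives $f_\beta(y_0)\le s'$, so $F(\beta)=s'$. If $\Theta(t)\ge F(t)$, then $|p_1|\le r_1|J|$ and $|p_j'|\le r_2|J|$, where $r_1=y_0/F(t)\le r$ and $r_2=e^{-t}y_0\le r$. Lemma~\ref{lem:trig} gives
\[
\cos\psi-x_1\ge m'\Big(\cos\psi+\sum_jx_j'\Big)=m'/|J|.
\]
So the real part of~\eqref{eq:der} is at most $-m'<0$. This suffices where $F$ is constant. Where $F(t)=f_t(y_0)$, the derivative of $\log f_t(y_0)$ is exactly $-m'$. To see this, apply~\eqref{eq:der} with $B=C_j=D_j=1$ and $y_j=y_0$, for which $N_t/Q_t=f_t(y_0)$.
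\end{proof}

\subsection{Absence of zeros}

For a small system, multiply each $\lambda_u$ by a complex variable $z_u$. Let $Z_\Lambda(z)$ and $Y_v(z)$ be the resulting versions of $Z_\Lambda$ and $\xi(\{v\},1)$.

\begin{theorem}\label{thm:LY}
If $\Lambda$ is small and all $|z_u|\le1/\theta$, then $Z_\Lambda(z)\ne0$, and $Y_v$ is analytic with $|Y_v(z)|\le r$.
\end{theorem}

\begin{proof}
Every $S\subseteq U$ has $|\partial S|\ge\alpha|S|$. By the max-flow min-cut theorem there is an antisymmetric $x(u,u')\in[-1,1]$ on the edges meeting $U$, with $\sum_{u'}x(u,u')\ge\alpha$ for all $u\in U$. For an edge $e=uu'$ inside $U$, define
\[
M_e(\sigma)=b^{\1[\sigma_u\ne\sigma_{u'}]}\,s^{-x(u,u')(\1[\sigma_u\ne0]-\1[\sigma_{u'}\ne0])}\in(0,1].
\]
Then $Z_\Lambda(z)=\sum_\sigma\prod_eM_e(\sigma)\prod_{u\in A(\sigma)}y_{u,\sigma_u}$, where $y_{u,j}=z_u\lambda_us^{\sum_{u'\in U}x(u,u')}$. Each boundary edge contributes at most $s$ to $\lambda_u$, so $|y_{u,j}|\le|z_u|s^\alpha\le r$.

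Now treat the $y_{u,j}$ as independent variables in the disc of radius $r$. For a set $E'$ of edges inside $U$, a set $K\subseteq U$ and $\tau\in[q]^K$, let
\[
P_{K,\tau}=\sum_{\sigma:\,\sigma_K=\tau}\ \prod_{e\in E'}M_e(\sigma)\prod_{u\in A(\sigma)\setminus K}y_{u,\sigma_u}.
\]
We prove by induction on $|E'|$ that $|P_{K,\tau}|\le|P_{K,0}|$ and $P_{K,0}\ne0$ for all $K,\tau$. The theorem follows on taking $K=\{v\}$ and $K=\emptyset$.

For a given $E'$, the inequalities imply the non-vanishing. Indeed, they give $|P_{K,0}|\ge(1-R)|P_{K\cup\{u\},0}|$, and $P_{U,0}=1$.

If no edge of $E'$ leaves $K$, the inequality holds because $M_e\le1$. Otherwise take $e=vu\in E'$ with $v\in K$ and $u\notin K$. If $\tau_v=0$, then $M_e$ acts on $P_{K,\tau}$ and $P_{K,0}$ in the same way, by shrinking the variables $y_{u,j}$, and the induction hypothesis applies. If $\tau_v\ne0$, assume by symmetry that $\tau_v=1$. Fix all variables away from $u$, delete $e$, and divide both polynomials by $P_{K\cup\{u\},0}$. They become $B+\sum_jD_jy_{u,j}$ and $1+\sum_jC_jy_{u,j}$. The induction hypothesis for $K$ and for $K\cup\{u\}$ gives the assumptions of Lemma~\ref{lem:edge}. That lemma, with $\varphi=m\,x(v,u)$, restores the edge $e$.
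\end{proof}

\subsection{Locality}

We use the following standard fact. Consider a ferromagnetic Potts model, with arbitrary couplings, in which one vertex is pinned to $0$.
\begin{equation}\label{eq:mono}
\text{The ratio $\Pr(\sigma_v=1)/\Pr(\sigma_v=0)$ is non-increasing in every coupling.}
\end{equation}
This follows from the Edwards--Sokal coupling and the comparison inequalities for random-cluster measures~\cite[Chapters 1 and 3]{Grim}. It applies to small systems, since a field $z_u\lambda_u\le1$ is a coupling to the pinned vertex. In particular $I_u:=\partial Y_v/\partial z_u$, evaluated at $z=1$, is non-negative.

For an integer $\rho\ge2$, let $B_\rho(v)$ be the set of vertices joined to $v$ by a path in $G[U]$ with at most $\rho$ vertices, all of degree at most $\rho^2$ in $G$. Let $\tW(\Lambda,v)\in[\frac12,1]$ be the probability that $\sigma_v=0$ when all vertices outside $B_\rho(v)$ are pinned to $0$. For fixed $\rho$ it is computable in constant time. Write $d(u)=1+\deg u$.

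\begin{lemma}\label{lem:local}
If $\Lambda$ is small, then $|W(\Lambda,v)-\tW(\Lambda,v)|\le Ce^{-c\rho}$ and $\sum_ud(u)^2I_u\le C$.
\end{lemma}

\begin{proof}
Let $g(t)$ be the value of $Y_v$ when $z_u=1$ on $B_\rho(v)$ and $z_u=t$ elsewhere. We claim that $|g(t)-g(0)|\le Ce^{-c\rho}$ for $t\in[0,1]$. The case $t=1$ is the first assertion.

Let $X$ be the set of free vertices of degree more than $\rho^2$ that equal $v$ or are adjacent to $B_\rho(v)$. Then $|X|\le\rho^{2\rho+2}$. By Lemma~\ref{lem:growth}(c) and~\eqref{eq:mono}, pinning $X$ to $0$ changes $g(t)$ by at most $C|X|e^{-c_0\rho^2}$. So assume that $X$ is pinned.

The function $Y_v$ depends only on the component of $v$ in the support of $z$. Hence each of its monomials has a connected support containing $v$, and those of degree at most $\rho$ involve only $B_\rho(v)$. Multiply all the $z_u$ by a complex number $\zeta$. Then $g(t)-g(0)$ becomes a function of $\zeta$ that vanishes to order at least $\rho$ at $0$. By Theorem~\ref{thm:LY} it is bounded by $2$ on $|\zeta|\le1/\theta$. The Schwarz lemma bounds it by $2\theta^\rho$ at $\zeta=1$, proving the claim.

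Theorem~\ref{thm:LY} and Cauchy's estimate give $\sum_uI_u\le C$ and $|g''|\le C$ on $[0,1]$. Comparing $g'(1)$ with a difference quotient of step $e^{-c\rho/2}$ yields $g'(1)\le Ce^{-c\rho/2}$. Since $g'(1)\ge\sum_{\deg u>\rho^2}I_u$ for every $\rho$, the second assertion follows.
\end{proof}

\section{The single vertex estimator}

In this section we estimate $W(\Lambda,v)$ in constant expected time, for systems of any size. We first express it, with small derivative, through marginals of systems with fewer free vertices.

\subsection{A contracting recursion}

Fix $\Lambda$ and $v$. A \emph{node} is a triple $(S,T,D)$, where $S,T\subseteq U$ are disjoint and $D$ is a set of edges of $G[U]$. For $i\in\{0,1\}$, take the sum defining $Z_\Lambda$, restrict it to $\sigma_S=0$ and $\sigma_T=i$, and omit the edges of $D$. The \emph{value} $Y$ of the node is the sum for $i=1$ divided by the sum for $i=0$. The root is $(\emptyset,\{v\},\emptyset)$, and $W(\Lambda,v)=1/(1+(q-1)Y_{\rm root})$.

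Suppose some edge $e\notin D$ joins $T$ to a vertex $u\in U\setminus(S\cup T)$, and take the first such edge. The node then has three children,
\[
(S,T,D+e),\qquad(S,T+u,D+e),\qquad(S\cup T,\{u\},D+e).
\]
Call their values $Y_1,Y_2,Y_3$. Deletion and contraction of $e$ give
\begin{equation}\label{eq:rec}
Y=\frac{bY_1+(1-b)\pi Y_2}{b+(1-b)\pi},\qquad\pi=\frac1{1+(q-1)Y_3}.
\end{equation}
We say that $u$ \emph{enters} at the second and third children, and that $v$ enters at the root.

If there is no such edge, the node is \emph{terminal}. In a small system its value is $b^k\prod_{t\in T}\lambda_t$, where $k$ counts the edges between $S$ and $T$ outside $D$. In general this formula has error $O(e^{-cn})$ when $|S|,|T|,|D|$ are bounded. This follows from Lemma~\ref{lem:growth}(c), since omitting $D$ changes weights by a bounded factor.

The \emph{volume} of a node is $\sum_{u\in S\cup T}d(u)$. For an integer $t\geq 1$, cut the tree by \emph{stopping} at the first node of volume more than $t$ on each branch. The cut tree has depth at most $t$. At a stopped node, let $K$ consist of $S$, $T$ and the endpoints of $D$, so that $|K|\le2t+1$. Then
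\begin{equation}\label{eq:leaf}
Y=\frac{\sum_{\tau_S=0,\,\tau_T=1}c_\tau\,\xi(K,\tau)}{\sum_{\tau_S=0,\,\tau_T=0}c_\tau\,\xi(K,\tau)},
\end{equation}
where $c_\tau\in[1,b^{-t}]$ cancels the edges of $D$. The denominator contains the constant term $1$, from $\tau=0$.

Each $t$ thus gives a formula for $Y_{\rm root}$. Average these formulas over $t=1,\dots,t_0$, with weights $\nu_t\propto1/t$. We obtain a rational function $\Psi$ with
\[
W(\Lambda,v)=\Psi(\xi_1,\dots,\xi_k)+O(e^{-cn}),
\]
where each occurrence of some $\xi(K,\tau)$ with $\tau\neq0$ is a separate variable. All denominators are bounded below on $[0,1]^k$. So for some $\eps_0>0$, the function $\Psi$ is analytic and bounded on the complex $\eps_0$-neighborhood of $[0,1]^k$. The number $k$, $\eps_0$ and the bound are controlled by $t_0$, uniformly in $G,\Lambda,v$.

Let $x$ be an array of numbers in $[\frac13,\frac{1+p}{2p}]$, indexed like $W$. Write $P_x(H)$ for the probability of a history when the growth process uses $x$ in place of $W$. It is a product of at most $\ell$ affine factors. Each has logarithmic derivative at most $C_1=\max\{3,2/(1-p)\}$ in absolute value. Summing over the histories for $\xi_j$, put
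\begin{gather*}
\cE_j(x)=\sum_HP_x(H)\Omega(H),\qquad \cE_j^*(x)=\sum_HP_x(H)\Omega(H)\ell(H),\\
\Phi(x)=\Psi(\cE(x)),\qquad\Gamma(x)=C_1\sum_j\big|\partial_j\Psi(\cE(x))\big|\,\cE_j^*(x).
\end{gather*}
Then $\|\nabla\Phi\|_1\le\Gamma$. By Lemma~\ref{lem:growth}(b), $\Phi$ and $\Gamma$ are Lipschitz in the maximum norm, with constants controlled by $t_0$. By Lemma~\ref{lem:growth}(d),
\begin{equation}\label{eq:fix}
W(\Lambda,v)=\Phi(W)+O(e^{-cn}),
\end{equation}
with no error for small systems. Since $v\in K$ always, $\Phi$ involves only systems with fewer free vertices than $\Lambda$.

\begin{lemma}\label{lem:contract}
If $t_0$ is a large enough constant, then $\Gamma(W)\le1/16$ for every small system.
\end{lemma}

\begin{proof}
Regard~\eqref{eq:rec} as a formula on the uncut tree, and define the \emph{mass} of a node to be $\partial Y_{\rm root}/\partial\log Y$. By~\eqref{eq:mono} we have $Y_2\le Y_1$. So~\eqref{eq:rec} is non-decreasing in $Y_1,Y_2,Y_3$, and masses are non-negative. By homogeneity, the masses of the first two children of a node add up to its own mass. When the variables $z_u$ are introduced, they appear only as a factor $\prod_{u\in T}z_u$ at terminal nodes. Hence
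\begin{equation}\label{eq:mass}
I_u=\text{the total mass of the nodes at which $u$ enters}.
\end{equation}

Consider a node that is stopped for parameter $t$, and let $u$ enter there. Expand the numerator or denominator of~\eqref{eq:leaf} as $\sum_{\tau,H}c_\tau P(H)\Omega(H)$. This sum is at least $b^{t+d(u)}$. Indeed, recoloring $T$ from $0$ to $1$ costs at most a factor $b$ for each edge meeting $T$. With an extra factor $e^{c_0\ell}$ in each term, the sum is at most $q^{2t+1}b^{-t}$. By Jensen's inequality, the weighted mean of $\ell$ in it is at most $C(t+d(u))$. Therefore
\[
\Gamma(W)\le C\sum_{t\le t_0}\nu_t\sum_{\text{nodes stopped for }t}\text{mass}\cdot(t+d(u)),
\]
with $C$ independent of $t_0$. A node at which $u$ enters is stopped for at most $d(u)$ values of $t$, and $\nu_t(t+d(u))\le2d(u)/\log t_0$. By~\eqref{eq:mass} and Lemma~\ref{lem:local},
\[
\Gamma(W)\le\frac{2C}{\log t_0}\sum_ud(u)^2I_u=O(1/\log t_0).\qedhere
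\]
\end{proof}

\subsection{Estimating the error of the local approximation}

Fix $t_0$ as in Lemma~\ref{lem:contract}. Let $\delta>0$ be a small constant and let $L=\lceil(2/c_0)\log(1/\delta)\rceil$. Choose $\rho$ so that $|W-\tW|\le\delta^2$ in all small systems. In $O(\delta^k)$ and $O(\delta^kL)$, the implied constants do not depend on $\delta$, $L$ or $\rho$.

Call a history \emph{short} if $\ell\le L$. Let $\cE_j^0,\Phi^0,\Gamma^0$ be defined like $\cE_j,\Phi,\Gamma$, using only short histories. The other histories contribute at most $\delta^2$ to $\cE_j$ and $O(\delta^2L)$ to $\cE_j^*$.

\begin{lemma}\label{lem:transfer}
For every system, $\Phi^0(\tW)=\tW(\Lambda,v)+O(\delta^2)$ and $\Gamma^0(\tW)\le\frac1{16}+O(\delta^2L)$.
\end{lemma}

\begin{proof}
Computing $\Phi^0(\tW)$, $\Gamma^0(\tW)$ and $\tW(\Lambda,v)$ reads only boundedly many adjacency lists, each of bounded length. Let $U^\circ$ be the set of free vertices that the computation inspects. It gives the same results in $\Lambda-(U\setminus U^\circ)$, which is small since $n$ is large. In that system $|W-\tW|\le\delta^2$ throughout, \eqref{eq:fix} is exact, and Lemma~\ref{lem:contract} applies. The claims follow from the Lipschitz bounds.
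\end{proof}

In particular, $\Gamma(x)\le1/8$ for every array $x$ within $2\delta$ of $\tW$.

\begin{theorem}\label{thm:est}
There is an algorithm with constant expected running time that, given $(\Lambda,v)$, returns a number within $\delta$ of $\tW(\Lambda,v)$ whose mean $\bW(\Lambda,v)$ is $W(\Lambda,v)+O(e^{-cn})$.
\end{theorem}

\begin{proof}
We use induction on the number of free vertices. For smaller systems, a recursive call supplies a coin of bias $p\bW$, so we can run the growth process with law $P_{\bW}$. Introduce the numbers
\[
X_i=(\bW_i-\tW_i)/\delta,\qquad X_j'=\big(\cE_j(\bW)-\cE_j^0(\bW)\big)/\delta^2,
\]
where $i$ ranges over the boundedly many indices that occur in short histories.

Each of these has an unbiased estimator in $[-1,1]$. For $X_i$ we use one recursive call. For $X_j'$, draw an integer $L'\ge L$ with $\Pr(L'\ge l)=e^{-c_0(l-L)}$ for $l\ge L$. Run the growth process until it ends or is known to have $\ell>L'$. Return $\delta^{-2}e^{c_0(\ell-L)}\Omega$ if $L<\ell\le L'$, and $0$ otherwise. This uses $O(L)$ recursive calls in expectation.

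Expand
\begin{equation}\label{eq:series}
\Phi(\bW)=\Psi\big(\cE^0(\tW+\delta X)+\delta^2X'\big)
\end{equation}
as a power series in $(X,X')$. Its constant term is $\Phi^0(\tW)$. Let $\Sigma_l$ be the sum of the absolute values of its coefficients of degree $l$. In degree one, the variables $X$ contribute at most $\delta\,\Gamma^0(\tW)$ and the variables $X'$ contribute $O(\delta^2)$. So $\Sigma_1\le\delta/8$.

For higher degrees, consider the polynomial $\cE_j^0(\tW+\delta X)-\cE_j^0(\tW)+\delta^2X_j'$. Replace its coefficients by their absolute values and set all variables to $y>0$. The result is at most
\[
\sum_HP_{\tW}(H)e^{-c_0\ell}\big((1+C_1\delta y)^\ell-1\big)+\delta^2y.
\]
This is at most $\eps_0/2$ for $y=c_1/\delta$, where $c_1>0$ is independent of $\delta$. Cauchy's estimates for $\Psi$ now give $\Sigma_l\le C_2(\delta/c_1)^l$, with $C_2$ also independent of $\delta$.

\medskip
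\textbf{Single vertex estimator}
\begin{enumerate}
\item Select at most one non-constant monomial of~\eqref{eq:series}, choosing a monomial with coefficient $a$ with probability $2|a|/\delta$.
\item If none is selected, return $\Phi^0(\tW)$.
\item Otherwise estimate each factor of the monomial independently. Return $\Phi^0(\tW)$ plus $\operatorname{sign}(a)\,\delta/2$ times the product of the estimates.
\end{enumerate}

The probabilities in Step 1 sum to at most $\frac14+O(\delta)$. To carry out this step, first choose the degree $l$ using the above bounds on $\Sigma_l$. Then compute the coefficients of degree $l$ and select among them. This takes time polynomial in $l$, because the number of variables is bounded.

By Lemma~\ref{lem:transfer}, the output is within $\delta$ of $\tW(\Lambda,v)$. Its mean is $\Phi(\bW)$. The expected number of recursive calls is at most $\frac14+O(\delta L)\le\frac12$, and the remaining work has constant expectation. Changes to the system are made in place and undone afterwards. By induction, the expected total time is at most twice that constant.

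Finally, let $\eps_n=O(e^{-cn})$ bound the error in~\eqref{eq:fix}. Suppose $|\bW-W|\le2\eps_n\le\delta$ for all smaller systems. Both arrays are then within $2\delta$ of $\tW$, and so
\[
|\bW(\Lambda,v)-W(\Lambda,v)|\le|\Phi(\bW)-\Phi(W)|+\eps_n\le\tfrac18\cdot2\eps_n+\eps_n\le2\eps_n.\qedhere
\]
\end{proof}

\section{Sampling and approximate counting algorithms}\label{sec:alg}

We now prove Theorem~\ref{thm:adm}. Let $\Lambda_0$ be the system in which all vertices are free. By Lemma~\ref{lem:major}, $qZ_{\Lambda_0}=(1+O(e^{-cn}))Z_{G,\beta}$. By the same lemma, adding a uniformly random constant modulo $q$ to a sample from $\mu_{\Lambda_0}$ gives a distribution within $O(e^{-cn})$ of $\mu_{G,\beta}$.

\medskip
\textbf{Potts sampler}
\begin{enumerate}
\item Set $\Lambda=\Lambda_0$. While there are free vertices, let $v$ be the first one and do one of the following, each with probability $1/2$.
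\begin{itemize}
\item Color $v$ with $0$ and replace $\Lambda$ by $\Lambda-v$.
\item Choose a non-zero color $j$ uniformly, and run the growth process from $(\{v\},j)$ with coins from Theorem~\ref{thm:est}. With probability $(q-1)\Omega(H)$, keep the colors of $T$ and replace $\Lambda$ by $\Lambda_H$. Otherwise change nothing.
\end{itemize}
\item Add a uniformly random constant to all colors, modulo $q$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
By Lemma~\ref{lem:growth}(b), $(q-1)\Omega\le e^{-c_0\ell}$. Draw the uniform variable $\upsilon$ that decides acceptance in advance, and abandon the growth process once $\ell>\log(1/\upsilon)/c_0$ is certain. Each round then takes constant expected time. There are at most $2n$ rounds in expectation, so the expected running time is $O(n)$.

Consider the rounds spent on a vertex $v$, and let $\chi=\sum_{j,H}P_{\bW}(H)\Omega(H)$. They end by coloring $v$ with $0$ with probability $1/(1+\chi)$. They end by accepting $(j,H)$ with probability $P_{\bW}(H)\Omega(H)/(1+\chi)$. By Theorem~\ref{thm:est} and Lemma~\ref{lem:growth}(d),
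\[
\frac1{1+\chi}=(1+O(e^{-cn}))\frac{Z_{\Lambda-v}}{Z_\Lambda},\qquad P_{\bW}(H)=(1+O(e^{-cn}))^\ell P(H).
\]
By Lemma~\ref{lem:growth}(a), the two probabilities are therefore $Z_{\Lambda-v}/Z_\Lambda$ and $w(H)Z_{\Lambda_H}/Z_\Lambda$, up to these errors.

Over a whole run the partition functions telescope, and there are $O(n^2)$ error factors. Fix $\sigma$ with $|A(\sigma)|\le n/2$. By the first part of Lemma~\ref{lem:growth}(a), the products of the weights $w(H)$, summed over all runs that produce $\sigma$, equal $w_{\Lambda_0}(\sigma)$. So Step 1 produces $\sigma$ with probability $(1+O(n^2e^{-cn}))\mu_{\Lambda_0}(\sigma)$. The output is thus within $e^{-c'n}$ of $\mu_{G,\beta}$, for some $c'>0$.

For counting, list the vertices as $v_1,\dots,v_n$ and let $\Lambda_i=\Lambda_{i-1}-v_i$. Then $1/Z_{\Lambda_0}=\prod_iW(\Lambda_{i-1},v_i)$. Estimate each factor by the mean of $k=\lceil Cn/\eps^2\rceil$ independent runs of the estimator. The product has mean $(1+O(ne^{-cn}))/Z_{\Lambda_0}$ and relative variance at most $(1+1/k)^n-1$. For $C$ large, Chebyshev's inequality shows that $q$ divided by this product is an $\eps$-approximation to $Z_{G,\beta}$ with probability at least $7/8$. Halting after eight times the expected running time gives time $O(n^2/\eps^2)$ and success probability at least $3/4$.
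\end{proof}

\section{Hardness below the tree threshold}

In this section we prove Theorem~\ref{thm:hard}. We use the following result of Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang~\cite{GSVY}: for $q,\Delta\ge3$ and $e^\beta>(q-2)/((q-1)^{1-2/\Delta}-1)$, approximating $Z_{H,\beta}$ on graphs $H$ of maximum degree $\Delta$ is \#BIS-hard. Every $\beta>0$ satisfies this condition when $\Delta$ is large enough.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H$ be such an instance, with $k$ vertices, and let $d=\lceil\alpha\rceil+1$. Take $k$ disjoint complete $d$-ary trees of depth $l$, and let $I$ be their set of non-leaf vertices. Identify the leaves with distinct vertices of a bounded-degree $3(\alpha+1)$-expander $X$, where $2|I|\le|X|=O(kd^l)$. Such graphs can be constructed explicitly~\cite{LPS}. Call the result $G_0$, and let $G_1$ be $G_0$ with a copy of $H$ placed on the roots.

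Both graphs are $\alpha$-expanders. Indeed, let $S$ contain at most half of the vertices. At least $(d-1)|S\cap I|-|S\cap X|$ tree edges leave $S$. Also $|S\cap X|\le\frac34|X|$, so $|X\setminus S|\ge|S\cap X|/3$, and at least $(\alpha+1)|S\cap X|$ edges of $X$ leave $S$.

Condition on the colors of $X$ in $G_0$, which makes the trees independent. Let $h_i$ be the largest logarithm of a ratio of two marginal probabilities at the root of a subtree of height $i$. Then $h_1\le d\beta$. A child with marginals $(\pi_j)$ contributes a factor $1+(e^\beta-1)\pi_j$ to color $j$ at its parent. If $\min\pi/\max\pi\ge y$, the ratio of two such factors is largest when $\pi\propto(1,y,\dots,y)$, and it then equals $1/f_\beta(y)$. Hence $h_{i+1}\le-d\log f_\beta(e^{-h_i})$.

Choose $\beta'$ with $\beta<\beta'<\beta_u(q,d+1)$, so that $-d\log f_{\beta'}(e^{-h})\le h$ for all $h>0$. The ratio $\log f_\beta(y)/\log f_{\beta'}(y)$ extends continuously to $[0,1]$ and is less than $1$ there. So $h_i$ decays geometrically, and $kh_l\le\eps/2$ for some $l=O(\log(k/\eps))$. Every coloring of the roots then has probability within a factor $e^{\pm\eps/2}$ of $q^{-k}$ under $\mu_{G_0,\beta}$. Therefore
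\[
\frac{Z_{G_1,\beta}}{Z_{G_0,\beta}}=\E_{\mu_{G_0,\beta}}\big[e^{-\beta\,\bi(H,\sigma)}\big]\in\big[e^{-\eps/2},e^{\eps/2}\big]\cdot q^{-k}Z_{H,\beta}.
\]
The graphs $G_0$ and $G_1$ have bounded degree and size polynomial in $k/\eps$. So $(\eps/4)$-approximations to their partition functions give an $\eps$-approximation to $Z_{H,\beta}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 51, 2022.
\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.}, 1, 1996.
\bibitem{BCP} A.~Blanca, S.~Cannon, and W.~Perkins. Fast and perfect sampling of subgraphs and polymer systems. arXiv:2202.05907.
\bibitem{CDFKPY} C.~Carlson, E.~Davies, N.~Fraiman, A.~Kolla, A.~Potukuchi, and C.~Yap. Algorithms for the ferromagnetic Potts model on expanders. \emph{Combin. Probab. Comput.}, 33, 2024.
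\bibitem{CCLZ} X.~Chen, Z.~Chen, K.~Liu, and X.~Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235.
\bibitem{CGGPSV} Z.~Chen, A.~Galanis, L.~A. Goldberg, W.~Perkins, J.~Stewart, and E.~Vigoda. Fast algorithms at low temperatures via Markov chains. \emph{Random Structures Algorithms}, 58, 2021. arXiv:1901.06653.
\bibitem{CLV} Z.~Chen, K.~Liu, and E.~Vigoda. Spectral independence via stability and applications to Holant-type problems. arXiv:2106.03366.
\bibitem{Dan} J.~M. Danskin. The theory of max-min, with applications. \emph{SIAM J. Appl. Math.}, 14, 1966.
\bibitem{GGS} A.~Galanis, L.~A. Goldberg, and J.~Stewart. Fast mixing via polymers for random graphs with unbounded degree. arXiv:2105.00524.
\bibitem{GS} A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
\bibitem{GSVY} A.~Galanis, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and L.~Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.}, 45, 2016.
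\bibitem{GJ} L.~A. Goldberg and M.~Jerrum. Approximating the partition function of the ferromagnetic Potts model. \emph{J. ACM}, 59, 2012.
\bibitem{Grim} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{Hag} O.~H\"aggstr\"om. The random-cluster model on a homogeneous tree. \emph{Probab. Theory Related Fields}, 104, 1996.
\bibitem{Jack} I.~S. Jack. Functions starlike and convex of order $\alpha$. \emph{J. London Math. Soc.}, 3, 1971.
\bibitem{JKP} M.~Jenssen, P.~Keevash, and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.}, 49, 2020.
\bibitem{JS} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.}, 22, 1993.
\bibitem{KO} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4, 1994.
\bibitem{LY} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions II. \emph{Phys. Rev.}, 87, 1952.
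\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8, 1988.
\bibitem{Nar} I.~Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011.
\bibitem{Regts} G.~Regts. Absence of zeros implies strong spatial mixing. \emph{Probab. Theory Related Fields}, 186, 2023.
\bibitem{Ruelle} D.~Ruelle. Extension of the Lee--Yang circle theorem. \emph{Phys. Rev. Lett.}, 26, 1971.
\bibitem{Wolff} U.~Wolff. Collective Monte Carlo updating for spin systems. \emph{Phys. Rev. Lett.}, 62, 1989.
\end{thebibliography}

\end{document}
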